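\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}{Question}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\eps}{\varepsilon}

\title[Noise turns essential spectrum into circles]{Small noise turns essential spectrum into circles of eigenvalues}
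\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Piecewise expanding interval maps are perturbed by smooth additive noise of size \(\eps\).
The eigenvalues outside the essential spectral radius are known to converge as \(\eps\to0\) when no turning point is periodic.
We prove that the spectrum as a whole need not converge: it has no limit for the tent map of almost every slope \(s\in(\sqrt2,2)\), nor for any tent map with a non-recurrent turning point.
What holds instead is a Weyl law.
For almost every such slope, and outside a set of noise levels of logarithmic density zero, the eigenvalues equidistribute on the circles of radii \(s^{-1},s^{-3},s^{-5},\dots\), each carrying asymptotically \(\log_s(1/\eps)\) of them.
An upper bound of the same order holds for every piecewise smooth expanding map.
\end{abstract}

\maketitle

\section{Introduction}

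The spectrum of the transfer operator of a chaotic map changes with the function space on which the operator acts.
Adding a little noise removes this ambiguity.
The resulting Markov operator is compact, its eigenfunctions are smooth, and its eigenvalues are the relaxation rates of the noisy system.
It is therefore tempting to define the spectrum of the map as the limit of these eigenvalues when the noise is switched off.
For smooth uniformly expanding or hyperbolic systems this works, and the limit is the set of Ruelle resonances (see, e.g., \cite{BY93,FR06,DZ15}).
Does it work when the map is only piecewise smooth?

For piecewise expanding interval maps the existing results concern the outer part of the spectrum.
If no turning point is periodic, the eigenvalues of modulus greater than the essential spectral radius on \(BV\) converge to those of the unperturbed operator.
This is the work of Baladi and Young~\cite{BY93}, Blank and Keller~\cite{BK98}, and Keller and Liverani~\cite{KL99}.
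Blank and Keller proposed the zero-noise limit as a possible generalisation of the notion of spectrum.
They noted that Ulam discretisations behave erratically, and argued, on the example of a contraction, that translation invariant noise may cure this~\cite[\S\S3.1,~3.4]{BK98}.
Ostruszka and \.Zyczkowski~\cite{OZ01} likewise proposed to define a ``physical'' spectrum by vanishing noise.
After computing the leading eigenvalues for a continuous Markov map of constant absolute slope, they raised the question of whether those inside the essential radius converge to the deterministic values at all.
We know of no theorem describing the eigenvalues in this region when additive noise acts on a piecewise expanding map with a turning point.

The purpose of this work is to show that the zero-noise limit does not exist in general, and to find what takes its place.
We do this for the tent family, in which the essential spectral radius on \(BV\) is the reciprocal of the slope \(s\).
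The limit fails to exist for almost every \(s\in(\sqrt2,2)\), and also for Markov maps with a non-periodic turning point (Theorem~\ref{thm:nolimit}).
The reason is that eigenvalues keep emerging from the origin as \(\eps\) decreases.
They gather on a sequence of circles, according to a law which does not depend on the shape of the noise (Theorem~\ref{thm:weyl}).
Their number outside a small disc is of order \(\log(1/\eps)\), and no piecewise smooth expanding map can exceed this order (Theorem~\ref{thm:upper}).

The proof reduces the eigenvalue problem to a finite determinant.
Its entries follow the orbit of the turning point until the noise has been amplified enough to interfere.
Several known techniques enter.
Differentiating a transfer operator in order to expose the kneading determinant of Milnor and Thurston~\cite{MT88} is a method of Baladi and Ruelle~\cite{BR96}.
That the jumps carried along the orbit of a singularity behave as a shift, up to a correction of finite rank, is the mechanism of~\cite{BCJ23,BCC23}; Lemma~\ref{lem:packet} is its counterpart with noise.
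Zeros are counted as in the Jentzsch--Szeg\H{o} theorem (see~\cite{AB02}).
The main difficulty is to bound the determinant from below beyond the first circle, where it depends on terms which we cannot compute.
We pass from each circle to the next by an induction which never needs their values.
It uses the right limits of Breuer and Simon~\cite{BS11}, which were applied to postcritical series by Baladi, Marmi and Sauzin~\cite{BMS14}.

The following questions are not answered here.

\begin{question}[exceptional noise levels]
The law for the outermost circle is proved as \(\eps\to0\) without restriction.
For the other circles a set of logarithmic density zero is excluded.
Can this exclusion be removed?
\end{question}

\begin{question}[variable slope]
Consider a piecewise smooth expanding unimodal map whose turning point has a typical orbit with Lyapunov exponent \(\chi\).
Do the eigenvalues equidistribute on circles of radii \(e^{-j\chi}\)?
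\end{question}

\begin{question}[accumulation points]
For a typical tent map, is every point of the disc of radius \(1/s\) a limit of eigenvalues along some sequence of noise levels?
\end{question}

In Section~\ref{sec:results} we state the results and reduce the first two theorems to three propositions.
Section~\ref{sec:discuss} verifies the assumptions on the turning point for almost every slope.
Section~\ref{sec:abstract} contains two abstract counting arguments.
The determinant is constructed and estimated in Section~\ref{sec:det}, and general maps are treated in Section~\ref{sec:general}.

\section{Settings and results}
\label{sec:results}

Let \(I\) be a compact interval.
We call \(T:I\to I\) \emph{piecewise smooth expanding} if \(I\) is divided into finitely many intervals, on the closure of each of which \(T\) extends to a \(C^\infty\) map with \(|T'|\ge\beta>1\).
We suppose that the closure of \(T(I)\) lies in the interior of \(I\).
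Functions on \(I\) are complex valued and are extended by zero to \(\bR\).

Fix a \(C^\infty\) probability density \(q\) supported in \([-1,1]\) and put \(q_\eps(x)=\eps^{-1}q(x/\eps)\).
For small \(\eps>0\) define, on \(L^1(I)\),
\[
\cL f(x)=\sum_{Ty=x}\frac{f(y)}{|T'(y)|},
\qquad
\cL_\eps f=q_\eps*\cL f .
\]
Thus \(\cL_\eps\) evolves the densities of the chain \(X_{k+1}=T(X_k)+\eps\xi_k\), where the \(\xi_k\) are independent with density \(q\).
It is compact, it depends continuously on \(\eps>0\) in operator norm, and its range consists of smooth functions supported in the interior of \(I\).

Let \(\fm_\eps\) be the counting measure of the non-zero eigenvalues of \(\cL_\eps\), with algebraic multiplicity, and let \(N_\eps(\rho)=\fm_\eps\{|\lambda|>\rho\}\).
The upper and lower limits of the spectrum are
\[
\begin{aligned}
\Sigma^+&=\{\lambda:\textstyle\liminf_{\eps\to0}\operatorname{dist}(\lambda,\operatorname{sp}\cL_\eps)=0\},\\
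\Sigma^-&=\{\lambda:\textstyle\limsup_{\eps\to0}\operatorname{dist}(\lambda,\operatorname{sp}\cL_\eps)=0\}.
\end{aligned}
\]
The spectrum converges in the Hausdorff metric if and only if \(\Sigma^+=\Sigma^-\).

Except in Theorem~\ref{thm:upper} and Section~\ref{sec:general}, \(T\) is the tent map
\[
T(x)=1-s|x|,\qquad 1<s<2,
\]
on \(I=[-x_*,x_*]\), where \(1<x_*<1/(s-1)\).
The orbit \(c_k=T^k(0)\) of the turning point lies in the \emph{core} \([1-s,1]\).
The turning point is \emph{non-recurrent} if \(\inf_{k\ge1}|c_k|>0\).
It is \emph{slowly recurrent} if \(c_k\neq0\) for all \(k\ge1\) and \(k^{-1}\log|c_k|\to0\).
We denote by \(\cS\subset(\sqrt2,2)\) the set of full Lebesgue measure given by Proposition~\ref{prop:typical} below.
It does not depend on \(q\).

\begin{theorem}
\label{thm:nolimit}
Suppose that \(s\in\cS\), or that the turning point is non-recurrent.
Then \(\Sigma^+\) meets the circle \(|\lambda|=\rho\) for every \(\rho\in(0,s^{-1})\), whereas \(\Sigma^-\) is discrete in the annulus \(s^{-3}<|\lambda|<s^{-1}\).
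In particular the spectrum of \(\cL_\eps\) does not converge as \(\eps\to0\).
\end{theorem}

Let \(\fu_\rho\) be the uniform probability measure on the circle \(|\lambda|=\rho\).
Convergence of measures on an open set is understood against continuous functions with compact support in that set.
A set \(E\subset(0,1]\) has \emph{logarithmic density zero} if \(\int_{E\cap[\eps,1]}dt/t=o(\log(1/\eps))\).

\begin{theorem}
\label{thm:weyl}
\mbox{}
\begin{enumerate}[label=(\alph*)]
\item If the turning point is slowly recurrent then, as \(\eps\to0\),
\begin{equation}
\label{eq:first}
\frac{\fm_\eps}{\log_s(1/\eps)}\longrightarrow\fu_{1/s}
\qquad\text{on }\{|\lambda|>s^{-3}\}.
\end{equation}
\item If \(s\in\cS\) then, as \(\eps\to0\) outside a set of logarithmic density zero,
\begin{equation}
\label{eq:all}
\frac{\fm_\eps}{\log_s(1/\eps)}\longrightarrow\sum_{j=0}^\infty\fu_{s^{-2j-1}}
\qquad\text{on }\bC\setminus\{0\}.
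\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{thm:upper}
Let \(T\) be any piecewise smooth expanding map and let \(\rho>0\).
There exists \(C>0\) such that \(N_\eps(\rho)\le C\log(1/\eps)\) for all small \(\eps\).
\end{theorem}

After \(k\) steps a noisy orbit started at \(0\) is at distance less than \(\eps s^k/(s-1)\) from \(c_k\).
This suggests the following quantities.

\begin{definition}[free time]
\label{def:free}
Let \(n=n(\eps)\ge0\) be the largest integer such that
\[
|c_k|\ge\frac{\eps s^k}{s-1}\qquad\text{for all }1\le k\le n,
\]
and let \(\gamma=\gamma(\eps)=\eps s^{n}\).
For a sequence \(\eps_\nu\to0\), with associated values \(n_\nu\) and \(\gamma_\nu\), we consider the following increasingly strong assumptions.
\begin{enumerate}[label=(A-\arabic*)]
\item\label{A1} \(n_\nu\to\infty\) and \(\log\gamma_\nu=o(n_\nu)\).
\item\label{A2} \(\inf_\nu\gamma_\nu>0\).
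\item\label{A3} \ref{A2} holds, the limit \(\omega_j=\lim_\nu c_{n_\nu-j}\) exists for each \(j\ge0\), and the set \(\{\omega_j:j\ge0\}\) is dense in the core.
\end{enumerate}
\end{definition}

For small \(\eps\), the maximality of \(n\) and the bound \(|c_n|\le1\) give
\begin{equation}
\label{eq:gamma}
(1-s^{-1})\,|c_{n+1}|<\gamma<1 .
\end{equation}
Hence every sequence satisfies \ref{A1} if the turning point is slowly recurrent, and every sequence satisfies \ref{A2} if it is non-recurrent.
Under \ref{A1} the turning point is not periodic and \(n_\nu\sim\log_s(1/\eps_\nu)\).

Theorems~\ref{thm:nolimit} and~\ref{thm:weyl} rest on three propositions.
The first says that sequences satisfying \ref{A3} are abundant.

\begin{proposition}
\label{prop:typical}
There is a set \(\cS\subset(\sqrt2,2)\) of full measure with the following properties.
For \(s\in\cS\) the turning point is slowly recurrent.
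Moreover every set \(\cN\subset\bN\) of positive upper density contains a sequence \(N_\nu\to\infty\) such that any choice of \(\eps_\nu\in(s^{-N_\nu-1},s^{-N_\nu}]\) has a subsequence satisfying \ref{A3}.
\end{proposition}

This is proved in Section~\ref{sec:discuss}.
The second proposition is a standard piece of potential theory, proved in Section~\ref{sec:abstract}.
We write \(\bD\) for the open unit disc.

\begin{proposition}
\label{prop:zeros}
Let \(U\) be continuous on \(\bD\) and harmonic outside a closed set \(\Gamma\) of zero area.
Let \(D_\nu\) be holomorphic on \(\bD\), let \(n_\nu\to\infty\), and suppose that \(u_\nu=n_\nu^{-1}\log|D_\nu|\) satisfies:
\begin{enumerate}[label=(B-\arabic*)]
\item\label{B1} \(\limsup_\nu\sup_K(u_\nu-U)\le0\) for every compact \(K\subset\bD\);
\item\label{B2} every component of \(\bD\setminus\Gamma\) contains a compact set \(K\) such that \(\liminf_\nu\sup_K(u_\nu-U)\ge0\).
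\end{enumerate}
Then the counting measure of the zeros of \(D_\nu\), divided by \(n_\nu\), converges on \(\bD\) to \(\frac1{2\pi}\Delta U\).
\end{proposition}

The third proposition supplies the holomorphic functions.
For an integer \(p\ge2\) put
\begin{equation}
\label{eq:U}
r=2p-1,\qquad
U(t)=\sum_{b=1}^{p-1}\log^+|s^{2b}t|,\qquad
\Gamma=\bigcup_{b=1}^{p-1}\{|t|=s^{-2b}\}.
\end{equation}

\begin{proposition}
\label{prop:det}
For each \(p\ge2\) there are holomorphic functions \(D_\eps\) on \(\bD\) with \(D_\eps(0)=1\).
Counted with multiplicity, the zeros of \(D_\eps\) are the numbers \(s^{-r}/\lambda\), where \(\lambda\) is an eigenvalue of \(\cL_\eps\) with \(|\lambda|>s^{-r}\), together with at most \(r\) others.
For a sequence \(\eps_\nu\to0\) put \(H_\nu=e^{-n_\nu U}|D_{\eps_\nu}|\).
Then:
\begin{enumerate}[label=(\roman*)]
\item\label{D1} Under \ref{A1}, \(H_\nu\le e^{o(n_\nu)}\) locally uniformly on \(\bD\).
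Under \ref{A2}, the \(H_\nu\) are locally uniformly bounded on \(\bD\setminus\Gamma\).
\item\label{D2} Under \ref{A1}, if \(p=2\) and \(s^{-2}<\tau<s^{-1}\), then
\[
\liminf_{\nu\to\infty}\ \max_{|t|=\tau}H_\nu(t)>0 .
\]
\item\label{D3} Under \ref{A3}, after passing to a subsequence, each component of \(\bD\setminus\Gamma\) contains a point at which \(H_\nu\) has a positive limit.
\end{enumerate}
\end{proposition}

This is proved in Section~\ref{sec:det}.

\begin{proof}[Proof of Theorem~\ref{thm:weyl}]
The measure \(\frac1{2\pi}\Delta U\) is the sum of the uniform probability measures on the circles of \(\Gamma\).
The map \(t\mapsto s^{-r}/t\) sends these circles to those of radii \(s^{-1},s^{-3},\dots,s^{-r+2}\).

Take a sequence satisfying \ref{A1} and let \(p=2\).
Then \ref{B1} follows from \ref{D1}.
Condition \ref{B2} follows from \(D_\eps(0)=1\) in the inner component and from \ref{D2} in the outer one.
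By Proposition~\ref{prop:zeros}, \eqref{eq:first} holds along every sequence satisfying \ref{A1}.
This proves (a).

Next take a sequence satisfying \ref{A3}, and any \(p\).
By \ref{D1}, \ref{D3} and Proposition~\ref{prop:zeros}, every subsequence has a further subsequence along which \eqref{eq:all} holds on \(\{|\lambda|>s^{-r}\}\).
Since \(p\) is arbitrary, \eqref{eq:all} holds along the whole sequence.

Let \(s\in\cS\) and choose a metric for the convergence of Radon measures on \(\bC\setminus\{0\}\).
Let \(\delta_N\) be the supremum, over \(\eps\in(s^{-N-1},s^{-N}]\), of the distance between the two sides of \eqref{eq:all}.
Suppose that \(\{N:\delta_N>\eta\}\) had positive upper density for some \(\eta>0\).
Proposition~\ref{prop:typical} would then give a sequence satisfying \ref{A3} along which the distance exceeds \(\eta\), a contradiction.
So each of these sets has density zero.
By the usual diagonal argument, \(\delta_N\to0\) outside a single set of integers of density zero.
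The union of the corresponding intervals \((s^{-N-1},s^{-N}]\) has logarithmic density zero, which proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nolimit}]
In both cases there is a sequence \(\eps_\nu\) satisfying \ref{A2}.
As shown above, \eqref{eq:first} holds along it, so \(N_{\eps_\nu}(\rho)\to\infty\) for each \(\rho\in(0,s^{-1})\).

Suppose that, for all small \(\eps\), no eigenvalue had modulus \(\rho\).
The spectral projection associated with \(\{|\lambda|>\rho\}\) would be continuous in \(\eps\), and its rank \(N_\eps(\rho)\) would be constant.
Hence there are eigenvalues of modulus \(\rho\) for arbitrarily small \(\eps\), and \(\Sigma^+\) meets the circle of radius \(\rho\).

Now let \(p=2\).
By \ref{D1}, \ref{D2} and Montel's theorem, a subsequence of \((s^2t)^{-n_\nu}D_{\eps_\nu}(t)\) converges locally uniformly on \(s^{-2}<|t|<1\) to a holomorphic function which is not identically zero.
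If \(\lambda\in\Sigma^-\) and \(s^{-3}<|\lambda|<s^{-1}\), then \(s^{-3}/\lambda\) is a limit of zeros of the \(D_{\eps_\nu}\), so it is a zero of this function.
Such \(\lambda\) therefore form a discrete, hence countable, subset of the annulus.
Since \(\Sigma^+\) is uncountable there, \(\Sigma^+\ne\Sigma^-\).
\end{proof}

\begin{remark}[a Markov example]
Let \(s\approx1.769\) be the real root of \(s^3=2s+2\).
Then \(c_3=-1/(1+s)\) and \(c_4\) is the fixed point \(1/(1+s)\).
The map is Markov and the turning point is non-recurrent.
Theorems~\ref{thm:nolimit} and~\ref{thm:weyl}(a) apply, so a finite Markov partition does not lead to a discrete zero-noise spectrum.
\end{remark}

\begin{remark}[odd powers]
For smooth \(f\), only the derivatives of even order of \(\cL f\) jump at \(c_1\).
A jump in the derivative of order \(2j\) shrinks by the factor \(s^{-2j-1}\) at each step.
It takes about \(\log_s(1/\eps)\) steps for the noise to smooth it out.
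These are the radius and the population of the corresponding circle.
\end{remark}

\section{Discussion of the recurrence assumptions}
\label{sec:discuss}

Here we prove Proposition~\ref{prop:typical} by counting kneading words.
For earlier results on slow recurrence in the tent family see Sands~\cite{Sands}.
Let \(\sigma(x)=-\operatorname{sgn}x\), which is the sign of \(T'(x)\).
We discard the countably many slopes with a periodic turning point, and call \((\sigma(c_k))_{k\ge1}\) the kneading sequence.

Let \(J=[s_0,s_1]\subset(\sqrt2,2)\) and \(B>s_1\).
We use the following known facts.
\begin{enumerate}[label=(F-\arabic*)]
\item\label{F1} The kneading sequence is monotone in \(s\), so the slopes with a given initial word form an interval.
Every word occurring in the kneading sequence of some \(s\in J\) is the itinerary of an orbit segment of the map of slope \(s_1\).
The number of such words of length \(k\) is therefore at most \(CB^k\) \cite{CE80,MT88,MS80}.
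\item\label{F2} For large \(k\), on an interval of slopes in \(J\) where the first \(k\) signs are constant, \(c_k\) is a polynomial in \(s\) with \(|\partial_sc_k|\ge C^{-1}s^k\) \cite{BM96}.
In particular such an interval has length at most \(2Cs_0^{-k}\).
\item\label{F3} For almost every \(s\in(\sqrt2,2)\), the sequence \((c_k)\) is equidistributed with respect to the absolutely continuous invariant probability \(\mu\) \cite{Bruin98}.
The measure \(\mu\) is ergodic and its support is the core.
\end{enumerate}

\begin{lemma}
\label{lem:slow}
For almost every \(s\in(\sqrt2,2)\) the turning point is slowly recurrent.
\end{lemma}

\begin{proof}
Given \(\eta>0\), take \(J\) and \(B\) such that \(B<s_0e^{\eta}\).
By \ref{F1} and \ref{F2}, the set of \(s\in J\) with \(|c_k|\le e^{-\eta k}\) has measure \(O(B^ks_0^{-k}e^{-\eta k})\), which is summable.
Countably many such intervals cover \((\sqrt2,2)\).
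Apply the Borel--Cantelli lemma and let \(\eta\to0\) along a sequence.
\end{proof}

Call an integer \(N\) \emph{\(M\)-bad} if \(|c_k|<s^{k-N}/(s-1)\) for some \(1\le k\le N-M\).

\begin{lemma}
\label{lem:bad}
For almost every \(s\in(\sqrt2,2)\) and every \(\delta>0\), there exists \(M\) such that the \(M\)-bad integers have upper density at most \(\delta\).
\end{lemma}

\begin{proof}
It suffices to fix \(\delta\in(0,1)\) and to work on an interval \(J\) for which \(B\) can be chosen with \(B^{2-\delta/6}<s_0^2\).

Call \(\{k+1,\dots,k+l\}\), where \(k\ge1\), a \emph{repeat} if \(\sigma(c_{k+j})=\sigma(c_j)\) for \(1\le j\le l\).
Let \(E_{m,M}\) be the set of \(s\in J\) for which \(\{1,\dots,2m\}\) contains a family of at most \(m/M+1\) disjoint repeats of total length at least \(\delta m/6\).
For large \(m\) their positions can be chosen in at most \(e^{\eta_Mm}\) ways, where \(\eta_M\to0\) as \(M\to\infty\).
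Given the positions, the first \(2m\) signs are determined, from left to right, by the words in the at most \(m/M+2\) complementary stretches.
By \ref{F1} and \ref{F2},
\[
\operatorname{Leb}(E_{m,M})\le 2e^{\eta_Mm}\,C^{m/M+3}\,B^{(2-\delta/6)m}\,s_0^{-2m}.
\]
For all large \(M\) this is summable in \(m\).
So almost every \(s\in J\) belongs, for each large \(M\), to only finitely many \(E_{m,M}\).

Take such an \(s\) with a slowly recurrent turning point.
Define \(d_k\) by \(|c_k|=s^{-d_k}/(s-1)\), so that \(d_k=o(k)\).
For \(1\le j\le d_k/2\) we have
\[
|c_{k+j}-c_j|\le s^j|c_k|\le\frac{s^{-d_k/2}}{s-1},
\qquad
|c_j|\ge C_s^{-1}s^{-j/2}\ge C_s^{-1}s^{-d_k/4}.
\]
Hence, if \(M\ge6\) is large enough and \(d_k>M\), the set \(\{k+1,\dots,k+\lfloor d_k/2\rfloor\}\) is a repeat.
Its length is at least \(d_k/3\).

An integer \(N\) is \(M\)-bad exactly when \(k+M\le N<k+d_k\) for some \(k\ge1\).
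Suppose that more than \(\delta m\) of the integers \(N\le m\) are \(M\)-bad.
Then the intervals \((k,k+d_k)\) with \(k\le m\) and \(d_k>M\) cover a set of measure greater than \(\delta m\).
Any finite family of intervals has a disjoint subfamily covering at least half of its union.
In our case this subfamily has at most \(m/M+1\) members, and the corresponding repeats have total length at least \(\delta m/6\).
For large \(m\) they lie in \(\{1,\dots,2m\}\), because \(d_k=o(k)\).
Thus \(s\in E_{m,M}\), and this happens for only finitely many \(m\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:typical}]
Let \(\cS\) be the set of slopes for which \ref{F3} and the conclusions of Lemmas~\ref{lem:slow} and~\ref{lem:bad} hold.
Let \(\cN\) have upper density \(3\delta>0\) and take \(M\) from Lemma~\ref{lem:bad}.

Enumerate the open subintervals \(V_1,V_2,\dots\) of the core with rational endpoints.
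The points of the core whose first \(l\) iterates avoid \(V_i\) form a closed set, and its \(\mu\)-measure tends to zero as \(l\to\infty\).
By equidistribution there exists \(l_i\) such that the condition
\begin{equation}
\label{eq:visit}
c_{N-j}\in V_i\quad\text{for some }M\le j\le l_i
\end{equation}
fails only on a set of \(N\) of upper density at most \(2^{-i}\delta\).
So for each \(\nu\) there is an \(N_\nu\ge\nu\) in \(\cN\) which is not \(M\)-bad and satisfies \eqref{eq:visit} for all \(i\le\nu\).

Let \(\eps_\nu\in(s^{-N_\nu-1},s^{-N_\nu}]\).
Since \(N_\nu\) is not \(M\)-bad, \(n_\nu\ge N_\nu-M\), and so \(\gamma_\nu\ge s^{-M-1}\).
By \eqref{eq:gamma}, \(n_\nu\le N_\nu\).
Pass to a subsequence along which \(c_{n_\nu-j}\) converges for every \(j\ge0\).
By \eqref{eq:visit} the closure of each \(V_i\) contains one of the limits \(\omega_0,\dots,\omega_{l_i}\).
Hence \ref{A3} holds.
\end{proof}

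\section{Counting zeros and eigenvalues: two abstract results}
\label{sec:abstract}

\begin{proof}[Proof of Proposition~\ref{prop:zeros}]
The \(u_\nu\) are subharmonic and locally uniformly bounded above.
By \ref{B2}, no subsequence tends locally uniformly to \(-\infty\).
By \cite[Theorem~4.1.9]{Hormander}, every subsequence has a further subsequence converging in \(L^1_{\mathrm{loc}}\) to a subharmonic function \(u\), and along it
\[
\limsup_\nu\sup_K(u_\nu-U)\le\sup_K(u-U)
\]
for every compact \(K\).

By \ref{B1}, \(u\le U\) almost everywhere, and hence everywhere by the sub-mean inequality.
By \ref{B2}, in each component of \(\bD\setminus\Gamma\) the subharmonic function \(u-U\) attains the value \(0\), which is its maximum.
It therefore vanishes on that component.
Consequently the whole sequence \(u_\nu\) converges to \(U\) in \(L^1_{\mathrm{loc}}\).
Taking Laplacians gives the result.
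\end{proof}

The second result is needed only for Theorem~\ref{thm:upper}.
Its proof is the volume argument of Carl and Triebel~\cite{CT80}.

\begin{lemma}
\label{lem:volume}
Let \(A\) be an operator on a complex Banach space with \(\|A\|\le\Lambda\).
Suppose that \(\|Af\|\le\eta\|f\|\) on a subspace of codimension \(m\), where \(0<\eta\le\Lambda\).
Then \(A\) has at most \(m\log_2(3\Lambda/\eta)\) eigenvalues of modulus at least \(8\eta\), counted with algebraic multiplicity.
\end{lemma}

\begin{proof}
Let \(E\) be an invariant subspace of finite dimension \(k\) on which all eigenvalues have modulus at least \(8\eta\).
Let \(B\) be its closed unit ball, let \(E_0\) be its intersection with the given subspace, and put \(\tau=\eta/\Lambda\).

The space \(E/E_0\) has real dimension at most \(2m\).
So there are at most \((3/\tau)^{2m}\) points \(y_i\in B\) such that each \(f\in B\) can be written \(f=y_i+e+v\) with \(e\in E_0\) and \(\|v\|\le\tau\).
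Then \(\|e\|\le3\) and \(\|A(f-y_i)\|\le4\eta\).
Hence \(AB\) is covered by \((3/\tau)^{2m}\) translates of \(4\eta B\).
Comparing volumes,
\[
(8\eta)^{2k}\le|\det(A|_E)|^2\le(3/\tau)^{2m}(4\eta)^{2k},
\]
which is the claim.
\end{proof}

\section{The determinant}
\label{sec:det}

In this section we prove Proposition~\ref{prop:det}.
Fix \(p\ge2\) and \(r=2p-1\).
The indices \(a,b\) range over \(\{0,\dots,p-1\}\), and \(C\) denotes constants independent of \(\eps\).
Put
\[
P_m(x)=\frac{x^{2m}}{(2m)!}\quad(m\ge0),\qquad P_m=0\quad(m<0),\qquad w_b=s^{2b}t .
\]
Recalling that \(\sigma=-\operatorname{sgn}\), define for \(g\in L^1(I)\)
\[
S_\eps g=\cL_\eps(\sigma g),\qquad
\ell_a(g)=\int\sigma P_a\,g\,dx,\qquad
e_b(x)=q_\eps^{(2b)}(x-1).
\]
Then \(\|S_\eps\|\le1\) and \(\|e_b\|_{L^1}\le C\eps^{-2b}\).
For \(t\in\bD\) set
\begin{equation}
\label{eq:G}
G_{ab}(t)=\delta_{ab}+\sum_{k=1}^\infty t^k\,s^{2b}\,\ell_a(S_\eps^{k-1}e_b),
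\qquad
D_\eps(t)=\det\bigl(G_{ab}(t)\bigr).
\end{equation}

Let \(W\) be the space of \(f\in W^{r,1}(\bR)\) supported in \(I\), with norm \(\|f^{(r)}\|_{L^1}\).

\begin{lemma}
\label{lem:derivative}
Let \(M_\eps g=S_\eps g-\sum_bs^{2b}\ell_b(g)\,e_b\).
Then \((\cL_\eps f)^{(r)}=s^{-r}M_\eps f^{(r)}\) for all \(f\in W\).
\end{lemma}

\begin{proof}
By density we may suppose that \(f\) is smooth.
Put \(g=f^{(r)}\).
We have \(\cL f=F\cdot\mathbf 1_{x<1}\), where
\[
F(x)=s^{-1}\bigl(f(y)+f(-y)\bigr),\qquad y=(1-x)/s .
\]
Since \(r\) is odd, \(F^{(r)}\mathbf 1_{x<1}=s^{-r}\cL(\sigma g)\).
The derivatives of \(F\) of odd order vanish at \(1\), and \(F^{(2i)}(1)=2s^{-2i-1}f^{(2i)}(0)\).
So, as distributions,
\[
(\cL f)^{(r)}=s^{-r}\cL(\sigma g)-\sum_{i=0}^{p-1}2s^{-2i-1}f^{(2i)}(0)\,\delta_1^{(r-1-2i)} .
\]
Put \(b=p-1-i\), so that \(r-1-2i=2b\) and \(s^{-2i-1}=s^{2b-r}\).
Integration by parts gives
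\[
\int_{-\infty}^0P_b\,g\,dx=f^{(2i)}(0)=-\int_0^\infty P_b\,g\,dx ,
\]
that is, \(\ell_b(g)=2f^{(2i)}(0)\).
It remains to convolve with \(q_\eps\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:det}, the zeros]
Clearly \(D_\eps(0)=1\).
The function \(D_\eps\) is the determinant of \((1-tS_\eps)^{-1}(1-tM_\eps)\), which differs from the identity by an operator of finite rank.
By the Weinstein--Aronszajn formula \cite[IV.6]{Kato}, its order of vanishing at \(t\neq0\) is the algebraic multiplicity of \(1/t\) as an eigenvalue of \(M_\eps\).

Differentiating \(r\) times maps \(W\) isomorphically onto the space of \(g\in L^1(I)\) whose moments of order less than \(r\) vanish.
This subspace has codimension \(r\).
By Lemma~\ref{lem:derivative} it is invariant under \(M_\eps\), and the restriction is conjugate to \(s^r\cL_\eps|_W\).
The quotient contributes at most \(r\) eigenvalues.
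Finally, \(\cL_\eps\) maps \(L^1(I)\) into \(W\), so its non-zero eigenvalues and their multiplicities are the same on both spaces.
\end{proof}

We now compute the first \(n=n(\eps)\) coefficients of \eqref{eq:G}.
Let \(\theta_0=1\) and \(\theta_k=\sigma(c_1)\cdots\sigma(c_k)\).
Let \(\psi_k=\cL_\eps^{k-1}e_0\), which is the density of \(X_k\) when \(X_0=0\).

\begin{lemma}
\label{lem:packet}
For \(1\le k\le n\),
\[
s^{2b}\ell_a(S_\eps^{k-1}e_b)=\theta_k\,s^{2bk}\int P_{a-b}\,\psi_k\,dx .
\]
\end{lemma}

\begin{proof}
By induction, \(\psi_k\) is supported within distance \(\eps(s^k-1)/(s-1)\) of \(c_k\).
For \(k\le n\), Definition~\ref{def:free} shows that this support lies strictly on the same side of \(0\) as \(c_k\).
There \(T\) is affine, so \(\cL(\psi_k^{(2b)})=s^{2b}(\cL\psi_k)^{(2b)}\).
Hence
\[
S_\eps\psi_k^{(2b)}=\sigma(c_k)\,s^{2b}\,\psi_{k+1}^{(2b)} ,
\]
and so \(S_\eps^{k-1}e_b=\theta_{k-1}s^{2b(k-1)}\psi_k^{(2b)}\).
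Apply \(\ell_a\) and integrate by parts \(2b\) times, using \(P_a^{(2b)}=P_{a-b}\).
\end{proof}

For \(k\le n\), the integral in Lemma~\ref{lem:packet} differs from \(P_{a-b}(c_k)\) by at most \(C\eps s^k\le Cs^{k-n}\).
For \(k>n\), the coefficient of \(t^k\) in \eqref{eq:G} has modulus at most \(C\eps^{-2b}=C\gamma^{-2b}s^{2bn}\).
Since \(P_{a-b}(c_0)=\delta_{ab}\), we obtain
\begin{equation}
\label{eq:expansion}
G_{ab}(t)=\sum_{k=0}^n\theta_kP_{a-b}(c_k)\,w_b^k+R_{ab}(t),
\end{equation}
where \(R_{ab}\) is holomorphic on \(\bD\) and
\begin{equation}
\label{eq:remainder}
|R_{ab}(t)|\le C\sum_{k=1}^ns^{k-n}|w_b|^k+\frac{C\gamma^{-2b}|w_b|^n}{1-|t|}.
\end{equation}

From now on \(\eps\) runs through a sequence satisfying \ref{A1}, and we drop the index \(\nu\).
Define
\[
\Theta_m(w)=\sum_{k=0}^\infty\theta_kP_m(c_k)\,w^k,\qquad|w|<1 .
\]
By \eqref{eq:expansion} and \eqref{eq:remainder},
\begin{equation}
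\label{eq:inside}
G_{ab}(t)\longrightarrow\Theta_{a-b}(w_b)\quad\text{locally uniformly on }\{|w_b|<1\}.
\end{equation}
The series \(\Theta_0\) is the kneading determinant of \(T\).
Since the topological entropy is \(\log s\), it has no zero of modulus less than \(1/s\) \cite[\S6]{MT88}.

\begin{proof}[Proof of Proposition~\ref{prop:det}, parts \ref{D1} and \ref{D2}]
By \eqref{eq:expansion} and \eqref{eq:remainder},
\[
|G_{ab}(t)|\le C\sum_{k=0}^n|w_b|^k+\frac{C\gamma^{-2b}|w_b|^n}{1-|t|}.
\]
Under \ref{A1} this is at most \(e^{o(n)}\max(1,|w_b|)^n\), locally uniformly on \(\bD\).
Under \ref{A2}, and on compact subsets of \(\bD\setminus\Gamma\), the factor \(e^{o(n)}\) can be replaced by a constant.
Multiplying over the columns gives \ref{D1}.

Let \(p=2\).
By Lemma~\ref{lem:packet}, as power series in \(t\),
\[
G_{11}=\sum_{k=0}^n\theta_ks^{2k}t^k+O(t^{n+1}),\qquad G_{01}=O(t^{n+1}).
\]
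By \eqref{eq:inside} there is \(\kappa>0\) such that eventually \(|G_{00}|\ge\kappa\) on \(\{|t|\le\tau\}\).
The function \(D_\eps/G_{00}=G_{11}-G_{01}G_{10}/G_{00}\) is then holomorphic on this disc, and its coefficient of \(t^n\) is \(\pm s^{2n}\).
Cauchy's estimate gives
\[
\max_{|t|=\tau}|D_\eps(t)|\ge\kappa(s^2\tau)^n=\kappa e^{nU(\tau)},
\]
which is \ref{D2}.
\end{proof}

For the last part suppose that \ref{A3} holds.
Then \(T\omega_{j+1}=\omega_j\).
Moreover \(\omega_j\ne0\), because \(|c_{n-j}|\ge\gamma s^{-j}/(s-1)\) for \(j<n\).
Let \(\vartheta_0=1\) and \(\vartheta_{j+1}=\vartheta_j\sigma(\omega_j)\), so that \(\theta_n\theta_{n-j}\to\vartheta_j\) for each \(j\).
Define
\[
\Theta_m^*(w)=\sum_{j=0}^\infty\vartheta_jP_m(\omega_j)\,w^{-j},\qquad|w|>1 .
\]
The next lemma connects these backward series with the forward series \(\Theta_m\).
It compares two right limits which agree on one side, as in~\cite{BS11}.

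\begin{lemma}
\label{lem:reflect}
Let \(C_0,\dots,C_d\) be holomorphic on an annulus containing the unit circle.
Suppose that \(\sum_mC_m\Theta_m^*\) extends holomorphically from the outside to a neighbourhood of the circle.
Then \(\sum_mC_m\Theta_m\) vanishes identically on the inner part of the annulus.
\end{lemma}

\begin{proof}
Write \(C_m(w)=\sum_{l\in\bZ}\alpha_{m,l}w^l\) and put \(\Pi_l=\sum_m\alpha_{m,l}P_m\).
The polynomials \(\Pi_l\) are exponentially small in \(|l|\), uniformly on \(I\).
Just outside the circle, the Laurent coefficient of \(w^{-k}\) in \(\sum_mC_m\Theta_m^*\) is
\[
y_k=\sum_{l\ge-k}\vartheta_{k+l}\,\Pi_l(\omega_{k+l}).
\]
The hypothesis implies that \(y_k\to0\) as \(k\to\infty\).

Consider the following two-sided orbit through the turning point:
\[
x_j=c_{-j}\quad(j\le0),\qquad x_{j}=(1-x_{j-1})/s\quad(j\ge1).
\]
Then \(Tx_{j+1}=x_j\) for all \(j\), and \(x_j\in(0,1)\) for \(j\ge1\).
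Only \(x_0\) is zero.
For each \(L\ge1\), the iterate \(T^L\) maps a neighbourhood of \(x_L\) affinely onto a neighbourhood of \(0\).
By \ref{A3}, there are arbitrarily large \(k\) with \(\omega_{k+L}\) as close as we wish to \(x_L\), on either side.
Hence, for each choice of sign, there is a sequence \(k\to\infty\) along which
\[
\sigma(\omega_k)=\pm1,\qquad\omega_{k+j}\to x_j\quad\text{for every }j\in\bZ .
\]
Along this sequence
\[
\frac{\vartheta_{k+j}}{\vartheta_{k+1}}\to(-1)^{j-1}\quad(j\ge1),
\qquad
\frac{\vartheta_{k-i}}{\vartheta_{k+1}}\to\pm\theta_i\quad(i\ge0).
\]
Fix \(h\in\bZ\).
Dominated convergence applied to \(y_{k+h}/\vartheta_{k+1}\) gives, for both signs,
\[
\sum_{j\ge1}(-1)^{j-1}\Pi_{j-h}(x_j)\pm\sum_{i\ge0}\theta_i\,\Pi_{-i-h}(c_i)=0 .
\]
So the second sum vanishes.
This sum is the Laurent coefficient of \(w^{-h}\) in \(\sum_mC_m\Theta_m\) just inside the circle, and \(h\) was arbitrary.
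\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:det}, part \ref{D3}]
Let \(b\ge1\).
By \eqref{eq:remainder} and \ref{A2}, the functions \(\theta_nw_b^{-n}R_{ab}\) are locally uniformly bounded on the annulus
\[
\{t\in\bD:|w_b|>1/s\}.
\]
Pass to a subsequence along which they converge there to holomorphic functions \(E_{ab}\).
All we use about \(E_{ab}\) is that its domain contains the circle \(|w_b|=1\).
By \eqref{eq:expansion},
\begin{equation}
\label{eq:outside}
\theta_nw_b^{-n}G_{ab}(t)\longrightarrow\Theta^*_{a-b}(w_b)+E_{ab}(t)
\quad\text{on }\{t\in\bD:|w_b|>1\}.
\end{equation}

The components of \(\bD\setminus\Gamma\) are
\[
\Omega_p=\{|w_{p-1}|<1\},\qquad
\Omega_m=\{|w_{m-1}|<1<|w_m|\}\quad(1\le m\le p-1).
\]
On \(\Omega_m\), form the matrix whose column \(b\) is the limit in \eqref{eq:inside} for \(b<m\), and the limit in \eqref{eq:outside} for \(b\ge m\).
Let \(F_m\) be its determinant.
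It is holomorphic on \(\Omega_m\), and \(H_\nu\to|F_m|\) there.
We must show that no \(F_m\) vanishes identically.
We argue by descending induction on \(m\).

Since \(\Theta_{a-b}=0\) for \(a<b\), the matrix defining \(F_p\) is triangular.
Thus \(F_p=\prod_b\Theta_0(w_b)\) and \(F_p(0)=1\).

Let \(1\le m\le p-1\).
The matrices defining \(F_m\) and \(F_{m+1}\) are given by the same formulae except in column \(m\).
The other columns are holomorphic on \(\Omega_m\cup\{|w_m|=1\}\cup\Omega_{m+1}\), and so are the cofactors \(C_a\) of column \(m\).
Expanding along this column,
\[
\begin{aligned}
F_m&=\sum_{a\ge m}C_a\,\Theta^*_{a-m}(w_m)+\sum_aC_aE_{am}&&\text{on }\Omega_m,\\
F_{m+1}&=\sum_{a\ge m}C_a\,\Theta_{a-m}(w_m)&&\text{on }\Omega_{m+1}.
\end{aligned}
\]
Suppose that \(F_m\equiv0\).
Then \(\sum_{a\ge m}C_a\Theta^*_{a-m}(w_m)\) equals \(-\sum_aC_aE_{am}\), which is holomorphic across \(|w_m|=1\).
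Lemma~\ref{lem:reflect}, applied in the variable \(w_m\), gives \(F_{m+1}\equiv0\).
Hence \(F_{m+1}\not\equiv0\) implies \(F_m\not\equiv0\), which completes the induction.
\end{proof}

\section{General piecewise expanding maps}
\label{sec:general}

No assumption on the orbits of the singular points is needed for the upper bound.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Choose \(r\ge1\) such that \(16\beta^{-r}\le\rho\), and define \(W\) as in Section~\ref{sec:det}.
As before, it suffices to count the eigenvalues of \(\cL_\eps\) on \(W\).
We have
\[
\|\cL_\eps f\|_W\le\|q_\eps^{(r)}\|_{L^1}\|f\|_{L^1}\le C\eps^{-r}\|f\|_W .
\]

Let \(Z\subset I\) be a finite set which contains the endpoints of all the branches of \(T\) and cuts \(I\) into intervals of length at most \(\delta\).
Let \(W_0\) consist of the \(f\in W\) whose derivatives of orders \(0,\dots,r-1\) vanish on \(Z\).
Its codimension is finite and does not depend on \(\eps\).

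For \(f\in W_0\), the restriction of \(f\) to any branch, extended by zero, belongs to \(W^{r,1}(\bR)\).
So \(\cL f\) does too.
Iterating the branchwise identity \((\cL f)'=\cL\bigl((f/T')'\bigr)\) gives
\[
(\cL f)^{(r)}=\cL\Bigl((T')^{-r}f^{(r)}+\sum_{k<r}\phi_kf^{(k)}\Bigr),
\]
where the bounded functions \(\phi_k\) depend only on \(T\) and \(r\).
Since \(f^{(k)}\) vanishes on \(Z\), we have \(\|f^{(k)}\|_{L^1}\le\delta\|f^{(k+1)}\|_{L^1}\) for \(k<r\).
Convolution with \(q_\eps\) does not increase the norm.
So, once \(\delta\) is fixed small enough,
\[
\|\cL_\eps f\|_W\le2\beta^{-r}\|f\|_W\qquad\text{for all }f\in W_0 .
\]
Lemma~\ref{lem:volume}, with \(\eta=2\beta^{-r}\) and \(\Lambda=C\eps^{-r}\), gives \(N_\eps(\rho)=O(\log(1/\eps))\).
\end{proof}

\end{document}
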